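# Families of Projective Surfaces with many Cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every equisingular family of sextic surfaces in $\mathbb P_3(\mathbb C)$ with nodes and cusps is smooth, and we compute its dimension. Smoothness fails in every degree $\ge 7$. A sextic with $n$ cusps carries at least $2n-69$ independent three-divisible sets. In high degree, every rank-two vector bundle on $\mathbb P_3$ gives equations for surfaces with three-divisible cusps, and their equisingular family reproduces the deformation space of the bundle.

## 0. Introduction

Let $Y\subset\mathbb P_3$ be a surface of degree $d\ge4$ whose singularities are $n$ *cusps* $xy-z^3=0$ and $m$ *nodes* $xy-z^2=0$. On the minimal resolution $X$ two curves $E'_\nu,E''_\nu$ lie over each cusp. The *code* of $Y$ is the kernel of
$$\mathbb F_3^n\to H^2(X,\mathbb F_3),\qquad (i_\nu)\mapsto\sum i_\nu\,[2E'_\nu+E''_\nu].$$
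The supports of its words are the *3-divisible* sets of cusps [T, BR2]. We write $V(Y)$ for the germ at $Y$ of the scheme of degree-$d$ surfaces with the same singularities.

Barth and Rams [BR1] found the equations of the surfaces of degree $\le6$ with a smallest 3-divisible set. On a sextic such a set has 18 points, and there are two irreducible families. *Our purpose is to describe the families without any minimality assumption: locally for all sextics, and by explicit equations for a large class of surfaces of high degree.*

The usual way to prove that $V(Y)$ is smooth is to show that the singularities impose $2n+m$ independent conditions. This works for $d\le5$ [DS], and for nodal surfaces up to degree 7 (see [K2]). For cuspidal sextics the conditions can be dependent. They are so in both families of [BR1], and they turn out to be so for every sextic with more than 34 cusps. Nevertheless we prove (theorems 2.1 and 2.2):

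**Theorem A.** *Let $Y$ be a sextic, and let $h$ be the dimension of the space of quartic forms vanishing at its cusps. Then $V(Y)$ is smooth of dimension*
$$48-n-m+h .$$
*Any subset of the singularities can be smoothed while the others are kept. For every $d\ge7$, on the other hand, there is a surface with only cusps for which $V(Y)$ is not smooth.*

A sextic has at most 37 cusps [Miy], and 36 cusps occur (see [La]). For quintics there has been recent progress on the corresponding problem by means of the code [BoR, BRR]. On a sextic, Tan's estimate [T] for the dimension of the code is $(3n-106)/2$. We improve it in the extremal range (theorems 3.1 and 3.2):

**Theorem B.** *The code of a sextic has dimension $\ge 2n+m-69$. A sextic with 37 cusps has a 3-divisible set of 18 or 21 cusps, and a cubic surface touches it to the third order along a curve through these points.*

For $m=0$ the two lower bounds compare as follows:
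$$\begin{array}{l|ccc} n&35&36&37\\ \hline \text{[T]}&0&1&3\\ \text{theorem B}&1&3&5\end{array}$$
We do not decide whether 37 cusps occur.

In high degree there is no short list of families, even when all the cusps form a 3-divisible set. Let $\Delta$ denote the discriminant of a binary cubic form. We show (theorem 4.1):

**Theorem C.** *Let $E$ be any rank-two vector bundle on $\mathbb P_3$. Put $F=E(k)$ with $k\gg0$ and $c=c_1(F)$. For general sections $\varphi$ of $(S^3F)(-c)$ and $r$ of $\mathcal O(c)$, the surface*
$$Y:\ r^2-\Delta(\varphi)=0$$
*of degree $2c$ is smooth but for a 3-divisible set of $3c\cdot c_2(F)$ cusps. All nearby equisingular surfaces have equations of this kind. Up to smooth factors, $V(Y)$ is isomorphic to the Kuranishi space $\mathrm{Def}(E)$.*

These results have the following consequences.

- Two different irreducible components of the variety of sextics with $n$ cusps and $m$ nodes never meet.
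- Every sextic with at least 35 cusps carries a non-empty 3-divisible set.
- Families of surfaces with 3-divisible cusps can be singular. The number of their irreducible components, for given $d$ and $n$, is unbounded (theorem 4.2).

Section 1 uses the Hodge-theoretic approach to defects of Dimca [D1]. The two linear systems that appear there also enter Rams's formulas for the Hodge numbers of triple solids [R], and Kloosterman [K1] compares the analogous systems for plane curves. The use of periods in section 2 is in the spirit of semiregularity [Bl] and of the unobstructedness of nodal Calabi–Yau threefolds [Ka]. Our obstructed surfaces are modelled on the nodal ones of [K2]. For nodes, the link between defect and code is in [En], and a description of even sets by vector bundles is in [CC].

*Convention:* The base field is $\mathbb C$, and $S_j$ is the space of forms of degree $j$ on $\mathbb P_3$. We fix an affine chart containing the singular points of $Y:f=0$. At each of them we fix analytic coordinates in which $f=xy-z^3$, resp. $f=xy-z^2$. The Tjurina ideal sheaf $\mathcal T$ is $(x,y,z^2)$ at a cusp and $(x,y,z)$ at a node.

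## 1. Quartics and sextics through the cusps

In this section $4\le d\le6$. Consider the threefold
$$T\subset\mathbb P_4:\quad \Phi:=f-t^d=0 .$$
Its singular points are those of $Y$. They are quasi-homogeneous, with weights $\frac12,\frac12,\frac13,\frac1d$ for $x,y,z,t$ at a cusp and $\frac12,\frac12,\frac12,\frac1d$ at a node. Put $\omega=dx\,dy\,dz\,dt$, with weight the sum of these four numbers. Let $\Omega$ be the standard generator of $\Omega^4_{\mathbb P_4}(5)$.

We use two known facts.

**(H1)** [S1], [S2, thm. 0.7]. The sheaf $\mathcal O(*T)$ has a Hodge filtration $F_0\subset F_1\subset\cdots$. The hypercohomology of the subcomplex $\Omega^\bullet\otimes F_{\bullet-p}$ of the de Rham complex maps isomorphically onto $F^pH^*(\mathbb P_4\setminus T)$. Suppose the singularities of $T$ are isolated and quasi-homogeneous with $wt(\omega)>1$, as they are here. Then $F_0=\mathcal O(T)$ and $F_1=\mathcal I\otimes\mathcal O(2T)$. The ideal $\mathcal I$ is trivial away from the singular points. At these points it is generated by the partial derivatives of $\Phi$ and the monomials $g$ with $wt(g\omega)\ge2$.

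**(H2)** [D1], [D2, ch. 6]. Let $B$ be a small weighted ball around a singular point. A basis of $H^4(B\setminus T)$ is given by the forms $g\omega/\Phi^j$, where $g$ belongs to a monomial basis of the Milnor algebra and $wt(g\omega)=j\in\mathbb Z$. Such a class lies in $F^{5-j}$. There is an exact sequence of mixed Hodge structures
$$H^4(\mathbb P_4\setminus T)\xrightarrow{\ \rho\ }\bigoplus H^4(B\setminus T)\to H^4_{\rm prim}(T)(-1)\to0 .$$

Note also that $g\omega/\Phi^j$ is exact on $B\setminus T$ if all terms of $g\omega$ have weight $>j$. One sees this by contracting term by term with the Euler vector field.

**Lemma 1.1.** *Every class in $F^3H^4(\mathbb P_4\setminus T)$ is represented by a form $A\Omega/\Phi^2$ with $A\in H^0(\mathcal I(2d-5))$. Moreover $H^1(\mathcal I(2d-5))=0$.*

Proof. For $p=3$ the complex in (H1) is $\Omega^3(d)\to\mathcal I(2d-5)$, placed in degrees 3 and 4. By Bott's formula $H^1(\Omega^3(d))=0$. So $H^0(\mathcal I(2d-5))$ surjects onto $F^3H^4$, and $H^1(\mathcal I(2d-5))$ injects into $F^3H^5$. The latter space vanishes, since $\mathbb P_4\setminus T$ is affine of dimension 4. ∎

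Now let $d=6$. Then
$$\mathcal I=(x,y,z^2,zt,t^3)\ \text{ at a cusp},\qquad \mathcal I=(x,y,z,t^2)\ \text{ at a node}.$$
The cusps $P_1,\dots,P_n$ impose $35-h$ conditions on quartics. We define the *defect* as
$$\delta:=n-35+h .$$

The sixth roots of unity act by $t\mapsto\zeta t$. A lower index $j$ will denote the eigenspace for the character $\zeta^j$. The local bases of (H2) are
$$\begin{array}{l|cc|c} &\text{cusp}&\text{cusp}&\text{node}\\ \hline \text{class}& zt\,\omega/\Phi^2& t^3\omega/\Phi^2& t^2\omega/\Phi^2\\ \text{eigenspace}&2&4&3\end{array}$$
At $P_\nu$ choose a 4-cycle $\gamma_\nu$ in $B\setminus T$, with complex coefficients, on which the first class has period 1 and the second has period 0. For $G\in S_6$ put
$$\lambda_\nu(G):=\int_{\gamma_\nu}\frac{t\,G\,\Omega}{\Phi^2}.$$
Suppose $G(P_\nu)=0$. Then all terms of $tG\Omega$ other than the multiple of $zt\,\omega$ have weight $>2$. Hence
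$$\lambda_\nu(G)=c_\nu\cdot\partial_zG(P_\nu)\quad\text{if }G(P_\nu)=0,\qquad\text{with a constant }c_\nu\ne0. \tag{1}$$
Let $I_6\subset S_6$ be the space of sextics through all $n+m$ singular points.

**Proposition 1.1.** **a)** *The singular points impose independent conditions on $S_6$.*

**b)** *The space $R$ of linear relations among the functionals $\lambda_\nu|I_6$ has dimension $\delta$.*

**c)** *If $(b_\nu)\in R$, then $\sum b_\nu\gamma_\nu$ is a boundary in $\mathbb P_4\setminus T$.*

**d)** $\dim H^4(T)_2=\delta$.

Proof. a) By lemma 1.1 the forms of degree 7 surject onto $\mathcal O/\mathcal I$. Those which transform like $t$ are the forms $tG+at^7$ with $G\in S_6$, $a\in\mathbb C$. At a singular point $P$ such a form is congruent to $G(P)\,t$ modulo $\mathcal I$, and $t\notin\mathcal I$. So the values $G(P)$ can be prescribed arbitrarily.

b), c), d) By the table, the target of $\rho$ coincides with its subspace $F^3$. Morphisms of mixed Hodge structures are strict, so the image of $\rho$ is $\rho(F^3)$. We compute two of its eigenspaces from lemma 1.1.

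In eigenspace 4 the numerators are the forms $t^3G$ with $G\in S_4$, and they all lie in $\mathcal I$. The local class at $P_\nu$ is a fixed non-zero multiple of $G(P_\nu)$. So $(\operatorname{coker}\rho)_4$ has dimension $\delta$.

In eigenspace 2 the numerators are the forms $tG+at^7$ with $G\in I_6$. The local class at $P_\nu$ is $\lambda_\nu(G)$, because the term $at^7$ contributes an exact form. So $R$ is dual to $(\operatorname{coker}\rho)_2$. The cycles $\gamma_\nu$ pair trivially with all other eigenspaces. For $(b_\nu)\in R$ the cycle $\sum b_\nu\gamma_\nu$ therefore pairs trivially with all of $H^4(\mathbb P_4\setminus T)$. This is c).

Finally, $\rho$ and the group action are defined over $\mathbb R$, and complex conjugation interchanges the eigenspaces 2 and 4. Thus $(\operatorname{coker}\rho)_2$ has dimension $\delta$ too. This gives b), and by (H2) also d). ∎

## 2. Families

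By versality there are holomorphic functions $\alpha_\nu,\beta_\nu,\beta'_\mu$ of $g\in S_d$, defined near $f$, such that the surface $g=0$ has the local equations
$$xy=z^3+\alpha_\nu z+\beta_\nu\ \text{ near the cusps},\qquad xy=z^2+\beta'_\mu\ \text{ near the nodes}.$$
These $2n+m$ functions define the cone $\hat V\subset S_d$ over $V(Y)$. Up to sign, their differentials at $f$ send $G\in S_d$ to $\partial_zG(P_\nu)$ and to the values of $G$ at the singular points. So the tangent space of $\hat V$ is $H^0(\mathcal T(d))$.

For $d=4,5$ we have $\mathcal I\subset(\mathcal T,t)$ and $2d-5\le d$. Lemma 1.1 then shows that these differentials are independent, and we recover the known smoothness in these degrees. For $d=6$ we replace the $\alpha_\nu$ by periods, which satisfy exact linear relations.

**Theorem 2.1.** *If $d=6$, then $V(Y)$ is smooth of codimension $2n+m-\delta$, that is, of dimension $48-n-m+h$. Any subset of the singularities can be smoothed while the others are kept.*

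Proof. For $g\in S_6$ near $f$ define the holomorphic functions
$$\pi_\nu(g):=\int_{\gamma_\nu}\frac{t\,\Omega}{g-t^6}.$$
The differential of $\pi_\nu$ at $f$ is $-\lambda_\nu$.

*Step 1: The ideals $(\pi_\nu,\beta_\nu)$ and $(\alpha_\nu,\beta_\nu)$ coincide.* For a single index $\nu$ the differentials of $\alpha_\nu$ and $\beta_\nu$ are independent. So these two functions generate the ideal of a submanifold.

Along this submanifold there are coordinates on a fixed neighbourhood of $P_\nu$, depending holomorphically on $g$, in which $g=xy-z^3$. We may take $\gamma_\nu$ as close to $P_\nu$ as we like. All terms of $t\Omega$ have weight $>1$, so the integrand is exact near $\gamma_\nu$ and $\pi_\nu(g)=0$. It follows that
$$\pi_\nu=u_\nu\alpha_\nu+v_\nu\beta_\nu$$
with holomorphic functions $u_\nu,v_\nu$. By (1), $u_\nu(f)\ne0$.

*Step 2: For $(b_\nu)\in R$ the function $\sum b_\nu\pi_\nu$ vanishes identically.* By prop. 1.1 c) the cycle $\sum b_\nu\gamma_\nu$ bounds a chain with compact support in $\mathbb P_4\setminus T$. For $g$ near $f$ this chain also misses the threefold $g=t^6$. The claim follows from Stokes' theorem.

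*Step 3.* By prop. 1.1 b) we can number the cusps so that $\lambda_1,\dots,\lambda_{n-\delta}$ are independent on $I_6$ and span the others there. By step 2 every $\pi_\nu$ is then a linear combination of $\pi_1,\dots,\pi_{n-\delta}$. By step 1 the ideal of $\hat V$ is generated by
$$\pi_1,\dots,\pi_{n-\delta},\quad\beta_1,\dots,\beta_n,\quad\beta'_1,\dots,\beta'_m .$$
The differentials of the last $n+m$ functions are independent by prop. 1.1 a), and their common kernel is $I_6$. On this kernel the differentials of the first $n-\delta$ functions are independent. So the whole list is part of a coordinate system. Hence $V(Y)$ is smooth of dimension $83-(2n+m-\delta)=48-n-m+h$.

Finally, put all $\pi_\nu=0$ and give the $\beta_\nu,\beta'_\mu$ arbitrary small values. Then $\alpha_\nu=O(\beta_\nu)$. If $\beta_\nu=0$, the cusp persists. If $\beta_\nu\neq0$, then $4\alpha_\nu^3+27\beta_\nu^2\ne0$ and the cusp is smoothed. A node persists exactly when $\beta'_\mu=0$. ∎

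For example, the two families of [BR1] have $h=18$ and $h=19$, and dimensions 48 and 49.

**Theorem 2.2.** *Let $d\ge7$, and let $l,q,g,e$ be general forms of degrees $1,\,2,\,d-1,\,d-6$. Then the surface $Y:\ l\cdot g-q^3\cdot e=0$ is smooth but for $2d-2$ cusps, and $V(Y)$ is not smooth.*

Proof. As $g$ and $e$ vary, these surfaces form a linear system whose base locus is the conic $l=q=0$. On this conic $df=g\,dl$. By Bertini, $Y$ is singular only at the $2d-2$ points $P$ where $l=g=q=0$. At such a point $e\neq 0$, and $l,g,q$ are local coordinates. So these points are cusps. In this proof we use the coordinates $x=l$, $y=g$, $z=q$.

For every $a\in S_{d-4}$ the form $aq^2$ is a tangent vector to $\hat V$. If $V(Y)$ is smooth, there is some $G\in S_d$ such that
$$xy-ez^3-\varepsilon\, az^2-\varepsilon^2G$$
is equisingular modulo $\varepsilon^3$. Split off the variables $x,y$. Up to sign, the remaining function of $z$ is
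$$e(P)z^3+\varepsilon\, a(P)z^2+\varepsilon^2\bigl(\partial_zG(P)\,z+G(P)\bigr)\quad\bmod\ (z^4,\varepsilon z^3,\varepsilon^2z^2,\varepsilon^3).$$
It has to have a triple root. This forces
$$G(P)=0,\qquad \partial_zG(P)=\frac{a(P)^2}{3e(P)} .$$

The smooth plane curve $l=g=0$ has canonical bundle $\mathcal O(d-4)$. So $G/q^2$ defines a meromorphic differential on it, with poles only at the cusps. Its residue at $P$ is $u_P\,\partial_zG(P)$, where $u_P\ne0$ does not depend on $G$. By the residue theorem
$$\sum_P\frac{u_P}{e(P)}\,a(P)^2=0\qquad\text{for all }a\in S_{d-4}.$$
The squares $a^2$ span $S_{2d-8}$. So the cusps impose dependent conditions on forms of degree $2d-8$. But they are $2d-2$ points on a smooth conic, and $2d-2\le2(2d-8)+1$ for $d\ge7$. This is a contradiction. ∎

## 3. Codes and contact cubics

In this section $Y$ is a sextic, and $\kappa$ denotes the dimension of its code.

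**Theorem 3.1.** *We have $h\ge n+m-33$ and $\kappa\ge\delta-1\ge2n+m-69$.*

Proof. The surface $X$ is of general type, so the stabilizer of $Y$ in $PGL_4$ is finite. Hence $\dim V(Y)\ge15$. By theorem 2.1 this means $h\ge n+m-33$, or equivalently $\delta\ge2n+m-68$.

Put $U=\mathbb P_3\setminus Y$. The smooth threefold $M=T\setminus Y$ is an unramified cyclic cover of $U$ of degree 6. The group fixes $Y\subset T$ pointwise, so $H^4_c(M)_2=H^4(T)_2$. This space has dimension $\delta$ by prop. 1.1 d). Poincaré duality on $M$ now gives
$$\operatorname{rank}H_2(U,\mathbb L)=\delta,$$
where $\mathbb L$ is a rank-one local system of $\mathbb Z[\zeta_3]$-modules whose monodromy consists of cube roots of unity.

Modulo the prime $1-\zeta_3$, the system $\mathbb L$ becomes the constant system $\mathbb F_3$. By universal coefficients $\dim H^2(U,\mathbb F_3)\ge\delta$.

Let $Y^0$ be the smooth locus of $Y$. The Gysin sequence
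$$\mathbb F_3=H^2(\mathbb P_3\setminus\operatorname{Sing}Y,\mathbb F_3)\to H^2(U,\mathbb F_3)\to H^1(Y^0,\mathbb F_3)$$
shows that $\dim H^1(Y^0,\mathbb F_3)\ge\delta-1$.

Since $X$ is simply connected, $H^1(Y^0,\mathbb F_3)$ is the space of relations among the exceptional curves in $H^2(X,\mathbb F_3)$. A relation has intersection number zero modulo 3 with every exceptional curve. So it is a combination of the divisors $2E'_\nu+E''_\nu$. Hence $H^1(Y^0,\mathbb F_3)$ is the code. ∎

All weights in the code are divisible by 3, and the non-zero ones are at least 18 [BR1, thm. 1.1]. By the Griesmer bound, $\kappa\le0,1,2$ for $n\le17,23,25$ respectively. So theorem 3.1 also bounds the number of nodes. In the following cases it is stronger than Miyaoka's inequality $\frac83n+\frac32m\le100$:
$$\begin{array}{l|ccccccccc} n&15&16&17&20&21&22&23&24&25\\ \hline m\le\ \text{(by [Miy])}&40&38&36&31&29&27&25&24&22\\ m\le\ \text{(by thm. 3.1)}&39&37&35&30&28&26&24&23&21\end{array}$$

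**Theorem 3.2.** *A sextic with 37 cusps has a 3-divisible set of 18 or 21 cusps. There is a cubic surface cutting out on $Y$ three times a curve through these points.*

Proof. By theorem 3.1 the code has a subcode of dimension 5. Let $N\le37$ be the size of its support. Assume that its 121 pairs $\pm u$ of non-zero words all have weight $w\ge24$. Put $\xi=(w-24)/3$, so that $0\le\xi\le4$.

A coordinate in the support is non-zero on 81 pairs. Two such coordinates are simultaneously non-zero on at least 54 pairs. Summing over all pairs we get
$$\sum w=81N,\qquad\sum w^2\ge81N+54N(N-1).$$
The first formula reads $\sum\xi=27N-968$, so $N\ge36$.

If $N=36$, then $\sum\xi=4$ and $\sum\xi^2\ge76$, which is absurd.

If $N=37$, then $\sum\xi=31$ and $\sum\xi^2\ge85$, so $\sum\xi(\xi-2)\ge23$. Each term is at most 8, and it is positive only for $\xi\ge3$. So there are two independent words of weight $\ge33$. The four pairs in their span have total weight at least $33+33+24+24=114$. But each coordinate is non-zero on at most three of these pairs, so the total weight is at most 111. This is a contradiction.

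Hence there is a word of weight $w=18$ or $21$. Label the exceptional curves over its support suitably and put, as in [BR1],
$$\mathcal C'=\mathcal O_X(1)-\tfrac13\sum(2E'_\nu+E''_\nu),\qquad\mathcal C''=\mathcal O_X(1)-\tfrac13\sum(E'_\nu+2E''_\nu).$$
Riemann–Roch gives $\chi(\mathcal C')=8-w/3>0$. We have $K_X-\mathcal C'=\mathcal C''+\sum(E'_\nu+E''_\nu)$. This class has degree $-1$ on $E'_\nu$ and degree 0 on $E''_\nu$, so its sections vanish on both curves. Therefore $h^2(\mathcal C')=h^0(\mathcal C'')$, and one of the classes $\mathcal C',\mathcal C''$ contains an effective divisor. Its image in $Y$ passes through the $w$ cusps, and three times this image is a cubic section. ∎

## 4. Equations

Normalize the discriminant of binary cubics by
$$\Delta(l_1l_2l_3)=\bigl([l_1,l_2][l_2,l_3][l_3,l_1]\bigr)^2,$$
where the bracket denotes the determinant. Consider the hypersurface
$$Z\subset S^3\mathbb C^2\times\mathbb C:\quad r^2=\Delta(\varphi).$$
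It is singular exactly where $r=0$ and $\varphi$ is a cube. Near a non-zero cube, $\Delta$ is a unit times $4p^3+27q^2$ in suitable coordinates. So there $Z$ is the product of a cusp with $\mathbb C^2$.

The map
$$l_1\otimes l_2\otimes l_3\mapsto\bigl(l_1l_2l_3,\ [l_1,l_2][l_2,l_3][l_3,l_1]\bigr)$$
presents the normal variety $Z$ as the quotient of the cone of decomposable tensors by cyclic permutation of the factors. This action of $\mathbb Z_3$ is free except over the cubes.

Now let $E$ be a rank-two bundle on $\mathbb P_3$, and put
$$F=E(k),\qquad c=c_1(F),\qquad \mathcal W=(S^3F)(-c)=(S^3E)(k-c_1(E)).$$
Let $\mathfrak s$ be the bundle of traceless endomorphisms of $E$. We take $k$ so large that

- $c>0$, $c_2(F)>0$, and $\mathcal W$ is globally generated and has no higher cohomology;
- $H^i(\mathcal W(-c))=H^{i+1}(\mathfrak s(-c))=0$ for $i=0,1$.

The second condition holds for large $k$ by Serre duality and Serre vanishing, since $\mathcal W(-c)=(S^3E)(-k-2c_1(E))$.

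Fix an isomorphism $\det F=\mathcal O(c)$. For $\varphi\in H^0(\mathcal W)$ the discriminant $\Delta(\varphi)$ is then a form of degree $d=2c$. We take $\varphi$ and $r\in S_c$ general and put
$$f:=r^2-\Delta(\varphi).$$
This extends the equation of [BR1]. Indeed, for $F=\mathcal O(1)\oplus\mathcal O(2)$ one obtains $r^2+27q^2+4p^3$ with $\deg p=2$ and $\deg q=\deg r=3$, which has the shape $s's''-s^3$.

**Lemma 4.1.** **a)** *The surface $Y:f=0$ is smooth but for a 3-divisible set of $3c\cdot c_2(F)$ cusps.*

**b)** *The map*
$$\theta:\mathcal W\oplus\mathcal O(c)\to\mathcal O(d),\qquad(\dot\varphi,\dot r)\mapsto2r\dot r-d\Delta_\varphi(\dot\varphi)$$
*has image $\mathcal T(d)$. The action on $\varphi$ embeds $\mathfrak s$ into $\ker\theta$, and the quotient $\mathcal N=\ker\theta/\mathfrak s$ satisfies $H^0(\mathcal N)=H^1(\mathcal N)=0$.*

Proof. a) Each fibre of $\mathcal W\oplus\mathcal O(c)$ contains a copy of $Z$. It is stratified by its smooth locus, the non-zero cubes, and the origin. These strata have codimensions 1, 3 and 5 in the fibre. By global generation the section $(\varphi,r)$ is transversal to them. So $Y$ has only cusps, and they are the points where $r=0$ and $\varphi$ is a cube.

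The curve along which $\varphi$ is a cube has degree $3c_2(F)$ [Mir, §10]. This gives the number of cusps. The cone of decomposable tensors in $F^{\otimes3}(-c)$ pulls back to a cyclic triple cover of $Y$, branched exactly over the cusps.

b) Let $\mathcal J$ be the ideal sheaf generated by the partial derivatives of $\Delta$, evaluated at $\varphi$. The image of $\theta$ is given by the ideal $(r,\mathcal J)$. This is the pull-back of the Tjurina ideal of $Z$, and by transversality it equals $\mathcal T$.

The action of $\mathfrak{sl}_2$ on binary cubics is given by a $4\times3$ matrix of linear forms. Its signed maximal minors are, up to a common constant, the partial derivatives of $\Delta$. Since $\mathcal J$ has codimension 2, the Hilbert–Burch theorem shows that
$$0\to\mathfrak s\to\mathcal W\to\mathcal J(2c)\to0 \tag{2}$$
is exact and that $\mathcal O/\mathcal J$ is Cohen–Macaulay. In particular the general form $r$ is not a zero divisor modulo $\mathcal J$. So projection to $\dot r$ identifies $\mathcal N$ with $\mathcal J(c)$. Now twist (2) by $-c$ and use the choice of $k$. ∎

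**Theorem 4.1.** *There is a germ $Q$ with smooth morphisms to both $\mathrm{Def}(E)$ and $V(Y)$. Every surface in $V(Y)$ has an equation $r'^2-\Delta(\varphi')=0$ coming from a deformation of $E$, and*
$$\dim V(Y)=\dim\mathrm{Def}(E)-h^0(\mathcal End\,E)+\chi(\mathcal W)+\binom{c+3}{3}. \tag{3}$$

Proof. Extend the isomorphism $\det F=\mathcal O(c)$ over the Kuranishi family. Since $\mathcal W$ has no higher cohomology, the pairs $(\varphi',r')$ form a vector bundle over $\mathrm{Def}(E)$. Let $Q$ be the germ of its total space at $(\varphi,r)$.

By transversality the surfaces $r'^2=\Delta(\varphi')$ form a locally trivial family over $Q$. This defines a morphism $Q\to\hat V$. We check that it is smooth by the infinitesimal criterion.

Let $A'\to A$ be a small extension of local Artin algebras, with kernel $\mathbb C\varepsilon$. An $A$-point of $Q$ gives a triple $(F_A,\varphi_A,r_A)$ with $\det F_A=\mathcal O(c)$. Let $f'$ be an $A'$-point of $\hat V$ which lifts $r_A^2-\Delta(\varphi_A)$. We must lift the triple so that its equation becomes $f'$.

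On a small open subset of $\mathbb P_3$, trivialize $F_A$ compatibly with the determinant. The lifts of $(\varphi_A,r_A)$ form a torsor under $\mathcal W\oplus\mathcal O(c)$. Two lifts are isomorphic, by an isomorphism of determinant 1 which is the identity over $A$, exactly when they differ by a section of $\mathfrak s$. By lemma 4.1 b) such an isomorphism is unique. Changing a lift by $(\dot\varphi,\dot r)$ changes its equation by $\varepsilon\,\theta(\dot\varphi,\dot r)$.

The equation of any local lift is equisingular, and so is $f'$. Their difference therefore lies in $\varepsilon\mathcal T(d)$, which is $\varepsilon$ times the image of $\theta$. So lifts with equation $f'$ exist locally, and their isomorphism classes form a torsor under $\mathcal N$.

Since $H^1(\mathcal N)=0$, this torsor has a global section. The local isomorphisms are unique, so the local lifts glue to a triple over $A'$. By versality of $\mathrm{Def}(E)$, this triple comes from an $A'$-point of $Q$ lifting the given $A$-point; a scalar automorphism adjusts the determinant. Hence $Q\to\hat V$ is smooth, and in particular open.

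It remains to find its relative dimension. A vertical tangent vector defines a section of $\mathcal N$. Since $H^0(\mathcal N)=0$, it gives a trivial deformation of the triple. So it is vertical over $\mathrm{Def}(E)$ as well, and it lies in $H^0(\mathfrak s)\cdot\varphi$. Conversely all such vectors are vertical. The relative dimension is therefore $h^0(\mathcal End\,E)-1$. Together with $\dim V(Y)=\dim\hat V-1$ this gives (3). ∎

**Theorem 4.2.** **a)** *There are surfaces $Y$, smooth but for a 3-divisible set of cusps, for which $V(Y)$ is singular.*

**b)** *The surfaces of degree $4k$ which are smooth but for a 3-divisible set of $6k(k^2+1)$ cusps form a variety whose number of irreducible components tends to infinity with $k$.*

Proof. a) There are stable rank-two bundles on $\mathbb P_3$ with singular Kuranishi space [Ma, AO]. Apply theorem 4.1 to one of them.

b) Put $\mu(E)=\dim\mathrm{Def}(E)-h^0(\mathcal End\,E)$. It suffices to show that $\mu$ is unbounded on bundles with $c_1=0$ and $c_2=1$. Indeed, any finite number of such bundles can be used with the same large $k$. They give surfaces of the stated degree and number of cusps. By (3), different values of $\mu$ give different local dimensions.

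We use generalized null correlation bundles [Ei]. Let $b\ge4$ be even, and put $a=b^2/2+1$. Give
$$\mathcal H=\mathcal O(1-a)\oplus\mathcal O(-b)\oplus\mathcal O(b)\oplus\mathcal O(a-1)$$
its standard symplectic form. Choose forms $s_1,\dots,s_4$ of degrees $1,\ a-b,\ a+b,\ 2a-1$ without a common zero. They define a monad
$$\mathcal O(-a)\to\mathcal H\to\mathcal O(a).$$
Its cohomology is a rank-two bundle $E$ with $c_1=0$ and $c_2=a^2-(a-1)^2-b^2=1$.

The module $\bigoplus_jH^1(E(j))$ has annihilator $(s_1,\dots,s_4)$. So $E$ determines the plane curve $s_1=s_2=0$ of degree $a-b$. Varying this curve gives pairwise non-isomorphic deformations of $E$. Hence
$$\dim\mathrm{Def}(E)\ge\binom{a-b+2}{2}.$$

The sections of the twists of $E$ come from the Koszul relations among the $s_i$. The first one is the relation between $s_1$ and $s_2$, and it gives a section of $E(1-b)$. So there is an exact sequence
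$$0\to\mathcal O(b-1)\to E\to\mathcal I_C(1-b)\to0,$$
where $C$ is a curve of degree $1+(b-1)^2$. Applying $\mathrm{Hom}(-,E)$ we find
$$h^0(\mathcal End\,E)\le h^0(E(1-b))+h^0(E(b-1))=1+\binom{2b+1}{3}.$$
The lower bound for $\dim\mathrm{Def}(E)$ has order $b^4$, while this upper bound has order $b^3$. So $\mu(E)\to\infty$ as $b\to\infty$. ∎
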